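\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bord}[1]{\mathbf{Bord}^{#1}_{1,2,3}}
\newcommand{\St}{\mathbf{St}_k}
\newcommand{\ST}{\mathcal{S}t_k}
\newcommand{\twovect}{\mathbf{2Vect}_k}
\newcommand{\grvect}{\mathbf{2Vect}^{\mathrm{gr}}_k}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
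\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Graded modular categories as stable representations]{Graded modular categories as stable representations of the 3-dimensional bordism 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic zero, once-extended anomalous 3-dimensional field theories valued in arbitrary presentable stable $k$-linear $\infty$-categories, and in particular in dg categories, are semisimple. They correspond bijectively to $\ZZ$-graded modular tensor categories with a chosen square root of the anomaly of each factor. In positive characteristic we obtain the same classification for those theories valued in dg categories whose sphere algebra is reduced in degree zero.
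\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Graded modular categories and TQFTs}

Bartlett, Douglas, Schommer-Pries and Vicary \cite{BDSV15} classified once-extended 3-dimensional topological quantum field theories (TQFTs) with values in linear categories. Such a theory amounts to a modular tensor category (MTC) together with a root of its anomaly. In particular the category assigned to the circle is semisimple. The natural way to try to escape this conclusion is to replace vector spaces by chain complexes, and linear categories by dg categories.

A \emph{stable representation} of a bordism 2-category is a symmetric monoidal functor
\[
Z:\Bord{\mathcal S}\longrightarrow \St .
\]
Here $k$ is an algebraically closed field, and $\St$ is the 2-category of all presentable stable $k$-linear $\infty$-categories, colimit-preserving functors, and homotopy classes of natural transformations. We do not assume compact generation, a $t$-structure, or any finiteness. The Morita 2-categories of dg algebras and of dg categories are full sub-2-categories of $\St$.

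We classify these representations. The answer is in terms of \emph{graded MTCs}, which are the analogues of MTCs enriched in $\ZZ$-graded vector spaces.\footnote{See Definition~\ref{def:gmtc}. The unit need not be simple, and a graded MTC is a finite direct sum of \emph{factors} with simple unit. Each factor has Gauss sums $p^\pm=\sum_i\theta_i^{\pm1}d_i^2$, summed over simple objects up to shift, and its \emph{anomaly} is $p^+/p^-$.}

\begin{introthm}\label{thm:csig}
In characteristic zero, stable representations of the componentwise-signature bordism 2-category $\Bord{\mathrm{csig}}$ are classified by graded MTCs with a square root of the anomaly of each factor.
\end{introthm}

\begin{introthm}\label{thm:others}
In characteristic zero, stable representations of $\Bord{\mathrm{or}}$, $\Bord{\mathrm{sig}}$ and $\Bord{p_1}$ are classified, respectively, by graded MTCs
\begin{enumerate}
\item in which every factor has anomaly $1$;
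\item with a nonzero scalar whose square is the anomaly of every factor;
\item with a sixth root of the anomaly of each factor.
\end{enumerate}
\end{introthm}

\noindent By `classified' we mean that evaluation on the circle gives a bijection of equivalence classes. The theories of \cite{BDSV15} form a proper subset of this list. Every simple object of a graded MTC has a canonical rational weight, and the linear theories are exactly those whose weights are integers (Section~\ref{sec:weights}).

The main step is semisimplicity, which holds in every dimension. Call a dualizable object \emph{Calabi--Yau} if its evaluation is both left and right adjoint to its coevaluation. Write $\Mod_k$ for the derived $\infty$-category of $k$.

\begin{introthm}\label{thm:CY}
In characteristic zero, every Calabi--Yau object of $\St$ is a finite product of copies of $\Mod_k$. This applies to the value of any once-extended oriented $n$-dimensional TQFT in $\St$, $n\ge2$, on any closed $(n-2)$-manifold.
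\end{introthm}

One can also ask for a functor of $(\infty,2)$-categories, which records the diffeomorphism groups of 3-manifolds and all higher coherences. This gives the same answer. Write $\ST$ for the $(\infty,2)$-category whose homotopy 2-category is $\St$.

\begin{introthm}\label{thm:infty}
Let $k$ have characteristic zero, and let $\mathcal B$ be a symmetric monoidal $(\infty,2)$-category whose homotopy 2-category is one of the four bordism 2-categories above. Every stable representation lifts to a symmetric monoidal functor $\mathcal B\to\ST$, and the space of lifts is contractible.
\end{introthm}

The linear classification holds in every characteristic. In positive characteristic our result needs two hypotheses.

\begin{introthm}\label{thm:charp}
In any characteristic, the bijections of Theorems~\ref{thm:csig} and~\ref{thm:others} hold for those stable representations for which $Z(S^1)$ is compactly generated and the algebra $H^0Z(S^2)$ is reduced.
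\end{introthm}

\noindent This covers all theories valued in dg categories with $Z(S^2)\simeq k$. We have not been able to remove these hypotheses in positive characteristic, and we know no counterexample.

\subsection{TQFTs and derived targets}

The appendix of \cite{BDSV15}, building on work of Tillmann, shows that several linear targets all lead to the same classification. Its argument splits short exact sequences in an abelian category. It has no direct derived analogue, since the derived category of any smooth projective variety is fully dualizable. Lim \cite{Lim} has recently given a proof of the linear classification that avoids Cerf theory, again with target $\twovect$.

Derived targets arise in the physics of non-semisimple theories \cite{CDGG}, and Negron \cite{Negron} constructs theories from derived categories of finite modular tensor categories. Those theories are defined on a restricted class of 3-dimensional bordisms. By Theorem~\ref{thm:CY}, some restriction is unavoidable for a non-semisimple $\ZZ$-graded theory in characteristic zero that extends to circles. Rozansky--Witten theory \cite{RW} is $\ZZ/2$-graded, and lies outside our results (Remark~\ref{rem:periodic}).

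\subsection{Derived targets and Calabi--Yau categories}

The closest earlier result to Theorem~\ref{thm:CY} is in the recent preprint \cite{CY}, which classifies smooth proper dg categories of Calabi--Yau dimension zero in characteristic zero. That is the compactly generated case of Theorem~\ref{thm:CY}, for which we claim no novelty. Our proof does not use that preprint.

Without compact generation there is no dg algebra to reduce modulo a prime, and it is not clear at the outset that there is any nonzero compact object. We handle the first problem by spreading out the motive in place of the category, which is possible by Efimov's rigidity theorem \cite{Ef25}. We handle the second by studying the identity functor, which is always compact. Playing a Frobenius map at large primes against a uniform bound is the strategy of Kaledin's degeneration theorem \cite{Kaledin}, in the cyclotomic form due to Mathew \cite{Mathew}. Theorem~\ref{thm:charp} rests instead on a result of Etingof and Penneys \cite{EP}. Once semisimplicity is known, our classification follows the plan of \cite{BDSV15}.

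\subsection{Overview}

In Section~\ref{sec:pres} we describe the targets and the presentations. In Section~\ref{sec:traces} we show that nilpotent endomorphisms vanish in Hochschild homology, and in Section~\ref{sec:ss} we deduce semisimplicity. In Section~\ref{sec:modular} we analyze modular structures on graded categories, and in Section~\ref{sec:class} we prove the classification theorems. In Section~\ref{sec:weights} we construct weights, give examples, and prove Theorem~\ref{thm:infty}.

\subsection{Conventions}

\begin{itemize}
\item \textbf{Morphisms.} $\Hom^\bullet$ denotes a complex or graded space of morphisms. $\Hom$ and $\End$ denote morphisms of degree zero, up to homotopy. The tensor product of categories is $\boxtimes$, and the unit of a monoidal category is $I$.
\item \textbf{Bordisms.} As in \cite{BDSV15}, we work with the bordism 2-categories in presented form (Section~\ref{sec:modpres}), and Theorems~\ref{thm:csig}, \ref{thm:others} and~\ref{thm:charp} are proved in that form. The equivalence with the geometric 2-categories is stated in \cite[\S3]{BDSV15}, but its proof has not yet appeared in full. The realization functors are known to be essentially surjective, essentially full and full \cite[\S1.2]{Lim}, so a geometric theory is determined by its restriction to the presentation. The equivalence is therefore needed only to know that every theory on our list descends to geometric bordisms. Theorems~\ref{thm:CY} and~\ref{thm:infty} hold for geometric bordisms without it.
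\end{itemize}

\section{Presentations and stable representations}\label{sec:pres}

\subsection{Stable categories and graded categories}

A 1-morphism of $\St$ is \emph{strongly continuous} if it has a right adjoint in $\St$. Such functors preserve compact objects. We identify an object $X$ of $C$ with a functor $\Mod_k\to C$. This functor is strongly continuous exactly when $X$ is compact, and its right adjoint is then $X^R=\Hom^\bullet(X,-)$.

Let $\V$ be the category of finite-dimensional $\ZZ$-graded vector spaces, with the Koszul symmetry. Let $\grvect$ be the symmetric monoidal 2-category of $\V$-enriched categories equivalent to some $\V^r$, enriched functors, and enriched natural transformations of degree zero.

Cohomology is a symmetric monoidal equivalence from the homotopy category of perfect complexes to $\V$. Passing to compact objects and taking cohomology therefore identifies $\grvect$ with the sub-2-category of $\St$ formed by the categories $\Mod_k^r$, the strongly continuous functors, and all 2-morphisms. Both are the 2-category of matrices with entries in $\V$. Linear representations take values in matrices of vector spaces \cite[Appendix~A]{BDSV15}, so they are examples of stable representations.

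\subsection{The modular presentation}\label{sec:modpres}

A symmetric monoidal functor out of the 2-category $\F(\mathcal G)$ generated by a presentation $\mathcal G$ is equivalent to a \emph{$\mathcal G$-structure}, that is, a choice of images for the generators satisfying the relations \cite{SP}. We recall the modular presentation $\M$ of \cite[\S3]{BDSV15} in algebraic notation. An $\M$-structure is an object $C$ with the following data and properties.
\begin{itemize}
\item[(P1)] A balanced monoid structure, with product $m$, unit $u$, associator $\alpha$, unitors, braiding, and twist $\theta$.
\item[(P2)] Adjunctions $m\dashv m^R$ and $u\dashv u^R$, with units $\eta,\nu$ and counits $\epsilon,\mu$.
\item[(P3)] Adjunctions $m^R\dashv m$ and $u^R\dashv u$, with units $\epsilon^\dag,\mu^\dag$ and counits $\eta^\dag,\nu^\dag$.
\item[(P4)] (Rigidity) The mates
\[
\phi_1:(m\boxtimes1)(1\boxtimes m^R)\Rightarrow m^Rm,\qquad
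\phi_2:(1\boxtimes m)(m^R\boxtimes1)\Rightarrow m^Rm
\]
of $\alpha$ and $\alpha^{-1}$ under (P2) are inverse to the mates of $\alpha^{-1}$ and $\alpha$ under (P3).
\item[(P5)] (Ribbon) The twists on the two inputs of $u^Rm$ agree.
\end{itemize}
For endomorphisms $\xi,\xi'$ of $\id_C$, put $\xi*\xi'=\epsilon\circ m(\xi\boxtimes\xi')m^R\circ\epsilon^\dag$. Put $e=\mu\circ\mu^\dag$.
\begin{itemize}
\item[(P6)] (Pivotality) Both $1*e$ and $e*1$ act as the identity on the sphere $u^Ru$.
\item[(P7)] (Modularity) $\theta*\theta^{-1}=\theta^{-1}*\theta=e$.
\end{itemize}
The sphere $u^Ru$ is the algebra $Z(S^2)=\End^\bullet(I)$. Let $x$ be the action of $\theta*1$ on it. There are three further kinds of presentation.
\begin{itemize}
\item $\OO$ adds the relation $x=\id$.
\item $\N_n$ adds an invertible scalar $\zeta$ with $\zeta^n\cdot\id=x$.
\item $\M_n$ adds an automorphism $y$ of $u^Ru$, as a module over itself, with $y^n=x$.
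\end{itemize}
The presented forms of $\Bord{\mathrm{csig}}$, $\Bord{\mathrm{or}}$, $\Bord{\mathrm{sig}}$ and $\Bord{p_1}$ are $\F(\M)$, $\F(\OO)$, $\F(\N_1)$ and $\F(\M_3)$.

\begin{lemma}\label{lem:ribbon}
For an $\M$-structure $C$ in $\St$, the homotopy category of compact objects of $C$ is a ribbon category.
\end{lemma}

\begin{proof}
By (P2), $m$ and $u$ preserve compact objects. For compact $X$, the functor $X\otimes-$ has right adjoint $[X,-]=(X^R\boxtimes1)m^R$. The canonical map $[X,Y]\otimes Y'\to[X,Y\otimes Y']$ is obtained by applying $X^R\boxtimes1$ to $\phi_2$, so it is invertible. Hence $[X,I]$ is a dual of $X$, and by the braiding it is a dual on both sides. It is compact because $I$ is. Applying (P5) to the coevaluation in $\Hom(I,X\otimes X^*)$ gives $\theta_{X^*}=(\theta_X)^*$.
\end{proof}

\subsection{Calabi--Yau objects}

Let $C\in\St$ be dualizable. We identify $C^\vee\boxtimes C$ with the category of endofunctors of $C$. Then $\coev:\Mod_k\to C^\vee\boxtimes C$ picks out $\id_C$, and $\ev:C^\vee\boxtimes C\to\Mod_k$ takes the trace of an endofunctor. Thus $C$ is Calabi--Yau if $\ev\dashv\coev\dashv\ev$. This property passes to duals and tensor products. It implies that $\ev$ and $\coev$ are strongly continuous, and so that $\id_C$ is compact.

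\begin{lemma}\label{lem:circle}
The object underlying an $\M$-structure is Calabi--Yau.
\end{lemma}

\begin{proof}
By (P4) and the unitors, $u^Rm$ and $m^Ru$ exhibit $C$ as its own dual \cite[Appendix~A]{BDSV15}. They are adjoint on both sides by (P2) and (P3). The braiding shows that they are unchanged, up to isomorphism, by exchanging the two copies of $C$.
\end{proof}

The Hochschild homology of a dualizable category is $\HH(C)=\ev(\id_C)$. It is a symmetric monoidal functor for strongly continuous functors, and a localizing invariant \cite{HSS,Ef24}. For compact $X$, applying $\ev$ to the counit $XX^R\Rightarrow\id_C$ gives a map $\End(X)\to\HH_0(C)$. We write it $f\mapsto[f]$. It is natural for strongly continuous functors.

\begin{lemma}\label{lem:serre}
Let $C$ be Calabi--Yau, let $\tau:\HH(C)\to k$ be the counit of $\ev\dashv\coev$, and let $X$ be compact.
\begin{enumerate}
\item If $Y$ is compact, then $\Hom^\bullet(X,Y)$ is a perfect complex.
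\item For every object $Y$, the pairing $(g,f)\mapsto\tau[gf]$ identifies $\Hom(Y,X)$ with the dual of $\Hom(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the endofunctor $YX^R=X^R\boxtimes Y$, whose trace is $\Hom^\bullet(X,Y)$. Transposing $X\dashv X^R$ shows that $X^R\in C^\vee$ is compact. This gives (1), since $\ev$ preserves compact objects. For (2), the adjunctions $X\dashv X^R$ and $\ev\dashv\coev$ give
\[
\Hom(Y,X)\cong\Hom(YX^R,\id_C)\cong\Hom(\Hom^\bullet(X,Y),k).
\]
The first map sends $g$ to the composite $YX^R\Rightarrow XX^R\Rightarrow\id_C$. The second applies $\ev$ and composes with $\tau$.
\end{proof}

\section{Traces of nilpotent endomorphisms}\label{sec:traces}

The goal of this section is the following statement.

\begin{theorem}\label{thm:nil}
Let $k$ have characteristic zero, and let $C\in\St$ be dualizable with strongly continuous evaluation and coevaluation. If $X\in C$ is compact and $f\in\End(X)$ is nilpotent, then $[f]=0$ in $\HH_0(C)$.
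\end{theorem}

\subsection{Localizing motives}

For a commutative ring $\Lambda$, consider dualizable $\Lambda$-linear stable categories and strongly continuous functors. Let $U$ be the universal localizing invariant of these that preserves filtered colimits, and let $\Mot_\Lambda$ be its target. We use the following results.

\begin{itemize}
\item[(F1)] The functor $U$ is symmetric monoidal. Its restriction to small idempotent-complete $\Lambda$-linear stable categories is also universal, and the unit motive corepresents nonconnective $K$-theory \cite{BGT,HSS,Ef24}.
\item[(F2)] The category $\Mot_\Lambda$ is rigid \cite{Ef25}. In particular it is dualizable, its compact objects are its dualizable objects, and base change functors are strongly continuous.
\item[(F3)] Passage to compact objects commutes with filtered colimits of dualizable categories along strongly continuous functors \cite[\S1]{Ef24}.
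\item[(F4)] Topological Hochschild homology is a symmetric monoidal localizing invariant with values in cyclotomic $\THH(\Lambda)$-modules, and it preserves filtered colimits \cite{NS,AMN}. So it is defined on $\Mot_\Lambda$. So is $\HH(-/\Lambda)=\THH(-)\otimes_{\THH(\Lambda)}\Lambda$, with its circle action.
\end{itemize}

\begin{lemma}\label{lem:spread}
Let $\Lambda=\colim\Lambda_i$ be a filtered colimit. Every compact motive over $\Lambda$ is the base change of a compact motive over some $\Lambda_i$. For $P,Q\in\Mot_{\Lambda_i}$ with $P$ compact,
\[
\Hom(P_\Lambda,Q_\Lambda)=\colim_j\Hom(P_{\Lambda_j},Q_{\Lambda_j}),\qquad
\THH(Q_\Lambda)=\colim_j\THH(Q_{\Lambda_j}),
\]
and likewise for relative Hochschild homology.
\end{lemma}

\begin{proof}
Small $\Lambda$-linear stable categories are modules over $\mathrm{Perf}(\Lambda)=\colim\mathrm{Perf}(\Lambda_i)$ in a compactly generated $\infty$-category. Hence a functor on them that preserves filtered colimits is the same as a compatible family of such functors over the $\Lambda_i$. It is localizing if and only if each member of the family is. Indeed, base change preserves exact sequences, and an exact sequence $A_\bullet$ over $\Lambda$ is the filtered colimit of the sequences $A_\bullet\otimes_{\Lambda_i}\Lambda$. Thus $\Mot_\Lambda=\colim\Mot_{\Lambda_i}$ as presentable categories, and the first claim follows from (F2) and (F3).

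In the formula for $\Hom$ we may dualize $P$, and so assume that it is the unit. At the level of spectra, both sides of each formula then preserve colimits in $Q$. So we may take $Q$ to be the motive of a small category. In that case the formulas hold because $K$-theory and $\THH$ preserve filtered colimits and $\HH$ commutes with base change.
\end{proof}

For a prime $\ell$, the cyclotomic Frobenius followed by the map $\THH\to\HH(-/\Lambda)$ gives
\[
\varphi_\ell:\THH_0(P)\longrightarrow\pi_0\,\HH(P/\Lambda)^{tC_\ell}.
\]
By (F4) and the lax monoidal structure of the Tate construction, $\varphi_\ell$ is natural in $P\in\Mot_\Lambda$ and commutes with external products. For the unit motive it is a ring map $\Lambda\to\Lambda/\ell$.

\subsection{The affine line}

Let $\Tors_\Lambda\subset\Mod_{\Lambda[t]}$ be the category of $t$-power torsion modules. It has the compact generator $\Lambda=\Lambda[t]/t$, whose endomorphism algebra is $E=\Lambda[\varepsilon]/\varepsilon^2$, with $\varepsilon$ in homological degree $-1$. The functor
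\begin{equation}\label{eq:koszul}
\Tors_\Lambda\boxtimes_\Lambda\Mod_{\Lambda[t]}\longrightarrow\Mod_\Lambda,\qquad
V\boxtimes W\longmapsto V\otimes_{\Lambda[t]}W,
\end{equation}
preserves compact objects. It therefore induces pairings $\langle-,-\rangle$ on $\THH$ and $\HH$.

Give $t$ an auxiliary degree $1$ and $\varepsilon$ an auxiliary degree $-1$. As complexes with circle action,
\[
\HH(\Lambda[t]/\Lambda)=\bigoplus_{n\ge0}A_n,\qquad
\HH(\Tors_\Lambda/\Lambda)=\HH(E/\Lambda)=\bigoplus_{n\ge0}B_n,
\]
where $A_n$ has auxiliary degree $n$ and $B_n$ has auxiliary degree $-n$. We need three facts.
\begin{itemize}
\item[(a)] Each $B_n$ lies in homological degrees $0$ and $-1$. This is visible in the normalized Hochschild complex, since the suspension of $\varepsilon$ has degree $0$.
\item[(b)] The pairing $B_n\otimes A_{n'}\to\Lambda$ is equivariantly null unless $n=n'$. Indeed, \eqref{eq:koszul} is given by the Koszul complex $E\otimes\Lambda[t]$ with differential $\varepsilon t$, up to a shift, and this bimodule is graded for the auxiliary degree.
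\item[(c)] The class $\varphi_\ell[t]$ comes from $\pi_0A_\ell^{tC_\ell}$. Indeed, $[t]$ comes from $\THH$ of the spherical monoid ring of $\mathbb N$. There the Frobenius is induced by the $\ell$-fold diagonal \cite[\S IV.3]{NS}, which multiplies auxiliary degree by $\ell$.
\end{itemize}

\begin{proposition}\label{prop:motive}
Let $k$ have characteristic zero, let $P\in\Mot_k$ be compact, and let $g:P\to U(\Tors_k)$ be a morphism. Then $\langle g_*b,[t]\rangle=0$ for all $b\in\HH_0(P/k)$.
\end{proposition}

\begin{proof}
Suppose not, and rescale $b$ so that $\langle g_*b,[t]\rangle=1$. By Lemma~\ref{lem:spread}, the data $(P,g,b)$ and this equation are defined over a finitely generated $\QQ$-subalgebra of $k$. Reducing modulo a maximal ideal, we may assume that they are defined over a number field $K$.

Since $\THH(K)=K$, we have $\HH(P/K)=\THH(P)$. Apply Lemma~\ref{lem:spread} again. We obtain a ring $\Lambda=\OO_K[1/N]$, a compact motive $P\in\Mot_\Lambda$, a morphism $g:P\to U(\Tors_\Lambda)$, and a class $b\in\THH_0(P)$ with
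\[
\langle g_*b,[t]\rangle=1\in\THH_0(\Lambda)=\Lambda .
\]

The complex $H=\HH(P/\Lambda)$ is perfect, because $P$ is dualizable. The equivariant map $g_*:H\to\bigoplus_nB_n$ is an element of
\[
\pi_0\Big(\bigoplus_nH^\vee\otimes_\Lambda B_n\Big)^{hS^1}.
\]
By (a), the homological degrees of the summands are bounded above uniformly in $n$. So this group can be computed on a finite skeleton of $BS^1$, and its formation commutes with the direct sum. Hence the component $H\to B_n$ is equivariantly null for all but finitely many $n$.

Choose a prime $\ell\nmid N$ for which $H\to B_\ell$ is equivariantly null. By (b), the pairing $H\otimes A_\ell\to\Lambda$ induced by $g$ is equivariantly null. Using (c) in the last step,
\[
1=\varphi_\ell\langle g_*b,[t]\rangle=\langle g_*\varphi_\ell(b),\varphi_\ell[t]\rangle=0\quad\text{in }\Lambda/\ell .
\]
But $\Lambda/\ell$ is not the zero ring.
\end{proof}

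\begin{proof}[Proof of Theorem~\ref{thm:nil}]
The pair $(X,f)$ defines a strongly continuous functor $F:\Mod_{k[t]}\to C$ with $F(k[t])=X$ and $F_*[t]=[f]$. Define $G:C^\vee\to\Tors_k$ by $G(Y)=\ev(Y\boxtimes X)$, with $t$ acting through $f$. This module is torsion because $f$ is nilpotent.

We check that $G$ is strongly continuous. Let $J:\Tors_k\to\Mod_k$ be the forgetful functor. The composite $JG=\ev\circ(1\boxtimes X)$ is strongly continuous, so $G^RJ^R$ preserves colimits. We have $J^RW=W\otimes k[t^{\pm1}]/k[t]$, and every torsion module $V$ is naturally the fibre of the endomorphism $t\otimes1-1\otimes t$ of $J^RJV$. So $G^R$ is the fibre of an endomorphism of $G^RJ^RJ$, and it preserves colimits.

The functor $\ev\circ(1\boxtimes F)$ is the composite of $G\boxtimes1$ with \eqref{eq:koszul}. Hence, for $b\in\HH_0(C^\vee)$,
\[
\ev_*(b\otimes[f])=\langle G_*b,[t]\rangle .
\]
By hypothesis, the duality between $C$ and $C^\vee$ is given by strongly continuous functors. So $U(C^\vee)$ is dualizable, hence compact, and the right side vanishes by Proposition~\ref{prop:motive}. For the same reason $\ev_*$ is a perfect pairing between $\HH(C^\vee)$ and $\HH(C)$. Therefore $[f]=0$.
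\end{proof}

\section{Semisimplicity}\label{sec:ss}

\subsection{Calabi--Yau objects are semisimple}

The first lemma holds in any characteristic.

\begin{lemma}\label{lem:split}
Let $C$ be Calabi--Yau and compactly generated. If $\End(X)$ is semisimple for every compact $X$, then $C\simeq\Mod_k^r$ for some finite $r$.
\end{lemma}

\begin{proof}
Every compact object is a finite sum of objects $S$ with $\End(S)=k$. A nonzero map between two such objects is invertible, by the hypothesis applied to their sum. Also $S[n]\not\cong S$ for $n\ne0$, since $\End^\bullet(S)$ is bounded by Lemma~\ref{lem:serre}(1). So representatives $(S_i)_{i\in\Omega}$ up to shift are compact generators with $\Hom^\bullet(S_i,S_j)=\delta_{ij}k$, and $C\simeq\prod_\Omega\Mod_k$. Finally $\End(\id_C)=k^\Omega$ is finite-dimensional, by Lemma~\ref{lem:serre}(1) for $C^\vee\boxtimes C$.
\end{proof}

We recall from \cite[\S1]{Ef24} that the \emph{compact morphisms} of a dualizable category form a two-sided ideal, and that an object is compact exactly when its identity is a compact morphism. Moreover the category is generated by colimits of sequences of compact morphisms.

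\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Let $X$ be a compact object of any Calabi--Yau object of $\St$, and let $f$ lie in the radical of the finite-dimensional algebra $\End(X)$. Every $gf$ is nilpotent, so $\tau[gf]=0$ by Theorem~\ref{thm:nil}. Then $f=0$ by Lemma~\ref{lem:serre}(2). Thus $\End(X)$ is semisimple. By Lemma~\ref{lem:split}, it remains to show that a Calabi--Yau object $C$ is compactly generated.

Apply the previous paragraph to the compact object $\id_C$ of $C^\vee\boxtimes C$. It is a finite sum of compact objects $\Delta_i$ with $\End(\Delta_i)=k$. The objects $Y\boxtimes Y'$ generate $C^\vee\boxtimes C$ under colimits, so each $\Delta_i$ has a nonzero map to one of them. By Lemma~\ref{lem:serre}(2) there is a map back with nonzero composite, and this composite is invertible. Hence $\id_C$ is a retract of a finite sum of functors that factor through $\Mod_k$.

Call a morphism $f$ \emph{regular} if $f=fgf$ up to homotopy for some $g$. Every morphism of $\Mod_k$ is regular, and regularity is preserved by functors, finite sums and retracts. So every morphism of $C$ is regular.

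If $f$ is a compact morphism and $f=fgf$, then $gf$ is a compact idempotent. Its image is a compact object through which $f$ factors. The colimit of a sequence of compact morphisms is therefore a colimit of compact objects, and $C$ is compactly generated.

For the last assertion, the point is a Calabi--Yau object of the oriented 2-dimensional bordism 2-category, with adjunctions given by discs and saddles \cite{SP}. Now take the product with the given $(n-2)$-manifold.
\end{proof}

\begin{remark}\label{rem:periodic}
The theorem fails for $\ZZ/2$-graded categories. The Serre functor of a K3 surface is the shift $[2]$, so its 2-periodic derived category is a Calabi--Yau object that is not semisimple. Our proof uses the $\ZZ$-grading in the bound on $H^\vee\otimes B_n$.
\end{remark}

\subsection{Arbitrary characteristic}

We use the following result of Etingof and Penneys \cite[Corollary~1.5 and Lemma~1.6]{EP}. Take a Cauchy-complete rigid braided $k$-linear category with finite-dimensional morphism spaces and $\End(I)=k$. Suppose that every $X$ satisfies $\dim\End(X^{\otimes n})<n!$ for some $n$. Then every nilpotent endomorphism has quantum trace zero. Their trace differs from the ribbon trace by a twist, which does not affect this statement.

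\begin{proposition}\label{prop:charp}
Let $C$ be an $\M$-structure in $\St$, in any characteristic. If $C$ is compactly generated and $\End(I)$ is reduced, then $C\simeq\Mod_k^r$.
\end{proposition}

\begin{proof}
The compact object $\id_C$ lies in the thick subcategory generated by finitely many objects $Y_i^R\boxtimes G_i$, with $Y_i$ and $G_i$ compact. By Lemma~\ref{lem:serre}(1), every compact object of $C$ then lies in the thick subcategory generated by $G=I\oplus\bigoplus G_i$. Let $X$ be compact. Applying this to $X^*\otimes G$ gives a constant $c_X$ with
\[
\dim\Hom^\bullet(G,X\otimes Y)\le c_X\dim\Hom^\bullet(G,Y)
\]
for all compact $Y$, where $\dim$ is the total dimension of cohomology. So the dimension of $\End(X^{\otimes n})\cong\Hom(I,X^{\otimes n}\otimes X^{*\otimes n})$ grows at most exponentially.

The commutative algebra $\End(I)$ is a finite product of copies of $k$. Its idempotents split the ribbon category of Lemma~\ref{lem:ribbon} into factors, and we work in one factor, where $\End(I)=k$. By Lemma~\ref{lem:serre}(2), composition pairs $\Hom(I,X\otimes X^*)$ perfectly with $\Hom(X\otimes X^*,I)$. Equivalently, the form $\tr(gf)$ on $\End(X)$ is nondegenerate. By the result just quoted, the radical of $\End(X)$ lies in the kernel of this form, so it is zero. Lemma~\ref{lem:split} applies.
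\end{proof}

\section{Graded modular structures}\label{sec:modular}

In this section $k$ has any characteristic.

\subsection{Graded modular categories}

A \emph{graded ribbon category} is a balanced monoid in $\grvect$ whose category of degree-zero morphisms is a ribbon category. The objects $I[n]$ are then transparent, with trivial twist and dimension $(-1)^n$.

The algebra $\End^\bullet(I)$ is graded commutative and is a product of graded matrix algebras, so it is a product of copies of $k$. This splits the category into \emph{factors} with simple unit, and the tensor product of objects from different factors is zero.

In a factor, choose simple objects $S_0=I,S_1,\dots$ representing the simple objects up to shift. Write $d_i=d(S_i)\ne0$ for their dimensions and $\theta_i$ for their twists. Write $s(X,Y)$ for the trace of the double braiding, and $s_{ij}=s(S_i,S_j)$. The scalars
\[
D=\sum_id_i^2,\qquad p^\pm=\sum_i\theta_i^{\pm1}d_i^2
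\]
do not depend on the representatives, and neither does the invertibility of $(s_{ij})$.

\begin{defn}\label{def:gmtc}
A \emph{graded MTC} is a graded ribbon category in which the matrix $(s_{ij})$ of each factor is invertible.
\end{defn}

The next lemma is standard in the ungraded case \cite[\S3.1]{BK}.

\begin{lemma}\label{lem:smatrix}
The matrix $(s_{ij})$ is invertible if and only if $D\ne0$ and $\sum_jd_js_{lj}=D\delta_{l0}$ for all $l$. In that case $D=p^+p^-$.
\end{lemma}

\begin{proof}
Let $R$ be the Grothendieck algebra over $k$, modulo the relation $[X[1]]=-[X]$. It has basis $[S_j]$. The coefficient of $[S_j]$ in $[X]$ is the Euler characteristic $\chi(S_j,X)=\chi(X,S_j)$ of the graded morphism space. Put $\omega=\sum_jd_j[S_j]$. The coefficient of $[S_l]$ in $[X]\omega$ is $\sum_jd_j\chi(X^*\otimes S_l,S_j)=d(X)d_l$. Thus $[X]\omega=d(X)\omega$.

The maps $h_l[X]=s(S_l,X)/d_l$ are characters of $R$, and $h_0=d$. If $(s_{ij})$ is invertible, they form a basis of the dual of $R$. For $l\ne0$ we then have $h_l\neq d$, which forces $h_l(\omega)=0$. Since $\omega\ne0$, it follows that $D=h_0(\omega)\ne0$.

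Conversely, the stated identity gives $\sum_jd_js(X,S_j)=D\chi(I,X)$ for all $X$. For $X=S_l\otimes S_i^*$ this reads $\sum_js_{lj}\,s(S_i^*,S_j)=D\delta_{li}$, so the matrix is invertible.

Finally, applying $[X]\mapsto\tr\theta_X$ to $[S_l]\omega=d_l\omega$ gives $\theta_l\sum_jd_j\theta_js_{lj}=d_lp^+$. Multiplying by $d_l\theta_l^{-1}$ and summing over $l$ gives $D=p^-p^+$.
\end{proof}

\subsection{Actions of the dagger generators}

\begin{proposition}\label{prop:structure}
Let $C$ be a graded ribbon category, with chosen adjunctions \textup{(P2)} and a scalar $p\in k^\times$ for each factor. There is a unique choice of adjunctions \textup{(P3)} that satisfies \textup{(P4)--(P6)} and has $\nu^\dag(\id_I)=1/p$ in each factor.
\end{proposition}

\begin{proof}
For uniqueness, recall that the counit of an adjunction determines the unit. So $\nu^\dag$ determines $\mu^\dag$, and $\eta^\dag$ determines $\epsilon^\dag$. By \cite[Lemma~17]{BDSV14}, relations (P1)--(P6) express $\eta^\dag$ as a composite of $\mu^\dag$ with isomorphisms that are determined by (P1) and (P2).

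For existence we work in one factor. We obtain the second adjunctions from traces, as for the even-handed structures of \cite{Bartlett}. On $\V$ let $\mathsf t$ be the supertrace, on $C$ let $\mathsf t=\tr/p$, and on $C\boxtimes C$ let $\mathsf t$ be the product trace. These traces are nondegenerate and compatible with the action of $\V$. For an adjunction $F\dashv G$ between these categories, with counit $c$, we get natural isomorphisms
\[
\Hom(Y,FX)\cong\Hom(FX,Y)^*\cong\Hom(X,GY)^*\cong\Hom(GY,X)
\]
compatible with shifts. They define an adjunction $G\dashv F$ in $\grvect$. Its unit $c^\dag$ is characterized by
\begin{equation}\label{eq:trace}
\mathsf t(g)=\mathsf t(c_Y\circ Fg\circ c^\dag_Y)\qquad\text{for all }g\in\End(GY).
\end{equation}
Taking $F=m$ and $F=u$ defines (P3). For $F=u$, equation \eqref{eq:trace} shows that $e=\mu\mu^\dag$ acts on $S_l$ by $p\,\delta_{l0}$. The zig-zag equation then gives $\nu^\dag(\id_I)=1/p$.

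For $F=m$ we compute in two models of the right adjoint. The first is
\begin{equation}\label{eq:model}
m^RY=\bigoplus_j(Y\otimes S_j^*)\boxtimes S_j,\qquad
\epsilon_Y=\sum_j\id_Y\otimes\ev_j,\qquad
\epsilon^\dag_Y=\sum_j\frac{d_j}p\,\id_Y\otimes\coev'_j,
\end{equation}
where $\ev_j:S_j^*\otimes S_j\to I$ and $\coev'_j:I\to S_j^*\otimes S_j$ come from the ribbon structure. To check the last formula, note that every endomorphism of $m^RY$ has the form $g=\bigoplus_jg_j\boxtimes\id$. With the stated $\epsilon^\dag$, both sides of \eqref{eq:trace} equal $p^{-2}\sum_jd_j\tr(g_j)$.

The second model is the mirror image $m^RY=\bigoplus_jS_j\boxtimes(S_j^*\otimes Y)$. Left and right traces agree, so the same calculation gives the mirror image formula for $\epsilon^\dag$. Since \eqref{eq:trace} does not refer to a model, we may check each relation in whichever model we like.

Under $m\dashv m^R$, the component of $\phi_1$ at $X\boxtimes Y$ corresponds to $(\id_X\otimes\epsilon_Y)\circ\alpha$. In the first model it is therefore the reassociation
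\[
\bigoplus_j\big(X\otimes(Y\otimes S_j^*)\big)\boxtimes S_j\longrightarrow\bigoplus_j\big((X\otimes Y)\otimes S_j^*\big)\boxtimes S_j .
\]
Under $m^R\dashv m$, its proposed inverse corresponds to $\alpha^{-1}\circ(\id_X\otimes\epsilon^\dag_Y)$. By \eqref{eq:model} this is $\epsilon^\dag_{X\otimes Y}$ followed by the image under $m$ of the inverse reassociation. This proves (P4) for $\phi_1$, and the second model proves it for $\phi_2$. Relation (P5) is the ribbon condition.

Let $\xi,\xi'$ be endomorphisms of $\id_C$, with $\xi'$ acting on $S_j$ by $\xi'_j$. In the first model, $\xi*\xi'$ acts on $S_l$ by the scalar
\begin{equation}\label{eq:conv}
(\xi*\xi')_l=\frac1{p\,d_l}\sum_jd_j\,\xi'_j\,\tr\big(\xi_{S_l\otimes S_j^*}\big).
\end{equation}
The second model gives the same expression for $(\xi'*\xi)_l$, so $*$ is commutative. Now \eqref{eq:conv} gives $(1*e)_0=1$, which proves (P6).
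\end{proof}

\subsection{Modularity and the anomaly}

\begin{proposition}\label{prop:modularity}
The structure of Proposition~\ref{prop:structure} satisfies \textup{(P7)} if and only if $C$ is a graded MTC and $p^2=D$ in each factor. The endomorphism $x$ of the sphere acts on each factor by $p^+/p$.
\end{proposition}

\begin{proof}
We have $\tr\theta_{S_l\otimes S_j^*}=\theta_l\theta_j\,s(S_l,S_j^*)$. Duality permutes the $S_j$ up to shift, and $d(X)s(S_l,X)$ is unchanged by shifting $X$. So \eqref{eq:conv} gives
\[
(\theta*\theta^{-1})_l=\frac{\theta_l}{p\,d_l}\sum_jd_js_{lj}.
\]
Since $e_l=p\,\delta_{l0}$, relation (P7) says that $\sum_jd_js_{lj}=p^2\delta_{l0}$. For $l=0$ this reads $D=p^2$, and Lemma~\ref{lem:smatrix} gives the first claim. The second follows from \eqref{eq:conv}, which gives $(\theta*1)_0=p^+/p$.
\end{proof}

\section{Field theories and graded modular categories}\label{sec:class}

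\subsection{Componentwise-signature field theories}

\begin{proposition}\label{prop:graded}
In any characteristic, $\M$-structures in $\grvect$ are classified by graded MTCs with a square root of the anomaly of each factor.
\end{proposition}

\begin{proof}
An $\M$-structure has an underlying graded ribbon category, by Lemma~\ref{lem:ribbon}. Since $\nu^\dag$ is the counit of an adjunction, it is nonzero on the identity of the unit of each factor. Call this value $1/p$. By Proposition~\ref{prop:structure}, the structure is the one built from these scalars. By Proposition~\ref{prop:modularity}, the category is a graded MTC and $p^2=D$. The same two propositions show that every graded MTC with such scalars occurs.

An equivalence of $\M$-structures restricts to an equivalence of graded ribbon categories that preserves the scalars. Conversely, an equivalence of balanced monoids extends to the adjunctions (P2) by taking mates \cite[\S2.3]{BDSV15}. Transporting (P3) along it gives two choices of (P3) on the same underlying structure. If the scalars match, the two choices agree by the uniqueness in Proposition~\ref{prop:structure}. So we have an equivalence of $\M$-structures.

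Finally, $D=p^+p^-$ is nonzero by Lemma~\ref{lem:smatrix}. Hence $p\mapsto a=p^+/p$ is a bijection from square roots of $D$ to square roots of $p^+/p^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csig}]
By Lemma~\ref{lem:circle} and Theorem~\ref{thm:CY}, the object underlying an $\M$-structure in $\St$ is equivalent to some $\Mod_k^r$. The generating 1-morphisms are strongly continuous by (P2) and (P3), and so are all equivalences. Hence $\M$-structures in $\St$, and the equivalences between them, lie in $\grvect$. Now apply Proposition~\ref{prop:graded}.
\end{proof}

\subsection{Oriented, signature, and $p_1$ field theories}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
Consider an $\M$-structure, with square root $a_\sigma$ of the anomaly of the factor $\sigma$. Its sphere is the algebra $\prod_\sigma k$, and $x$ is multiplication by $(a_\sigma)$ by Proposition~\ref{prop:modularity}.

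The relation of $\OO$ says that every $a_\sigma$ is $1$. An extension to $\N_n$ is a nonzero scalar $\zeta$ with $\zeta^n=a_\sigma$ for all $\sigma$. An extension to $\M_n$ is an invertible element $(y_\sigma)$ of $\prod_\sigma k$ with $y_\sigma^n=a_\sigma$. In each case the new data determine the $a_\sigma$. The only remaining condition is that the anomaly of the factor $\sigma$ be $1$, $\zeta^{2n}$ or $y_\sigma^{2n}$, respectively. An equivalence of $\M$-structures respects the extra generator exactly when it preserves these scalars. Now take $\OO$, $\N_1$ and $\M_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
Use Proposition~\ref{prop:charp} in place of Theorem~\ref{thm:CY} in the two proofs above. Conversely, every representation in $\grvect$ satisfies both hypotheses.
\end{proof}

\section{Weight calculations}\label{sec:weights}

In this section $k$ has characteristic zero.

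\subsection{Weights}

The definition of a graded MTC allows a multiplicity space $\Hom^\bullet(S_l,S_i\otimes S_j)$ to be spread over several degrees. We show that this never happens. The proof adapts the averaging argument behind Ocneanu rigidity \cite{ENO}.

\begin{proposition}\label{prop:weights}
There is a unique function $w$ from the isomorphism classes of simple objects of a graded MTC to $\QQ$ such that $w(X[1])=w(X)+1$, and such that every simple summand of $X\otimes Y$ has weight $w(X)+w(Y)$.
\end{proposition}

\begin{proof}
We work in one factor, and write $\ptr$ for the right partial trace. Any enriched natural endomorphism $T$ of the functor $X\otimes-$ satisfies the handle-slide identity
\begin{equation}\label{eq:slide}
\sum_jd_j\ptr_{S_j}(T_{Y\otimes S_j})=\sum_jd_j\ptr_{S_j}(T_{S_j})\otimes\id_Y .
\end{equation}
To see this, apply $\id_X\otimes\epsilon^\dag_Y$, then $T$ on $X$ and the first leg of $m^RY$, and then $\id_X\otimes\epsilon_Y$. In the two models of Proposition~\ref{prop:structure}, this composite is $1/p$ times the left side and the right side of \eqref{eq:slide}.

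On the category of degree-zero morphisms, let $N$ be the natural endomorphism of the identity that acts on $S_i[n]$ by $n$. Put $T^X_Y=N_{X\otimes Y}-\id_X\otimes N_Y$. This commutes with shifts of $Y$, so it is an enriched natural endomorphism of $X\otimes-$. Define
\[
W_X=\frac1D\sum_jd_j\ptr_{S_j}(T^X_{S_j}).
\]
This is natural in $X$ for degree-zero morphisms, and $W_{I[1]}=\id$. We have $T^{X\otimes Y}_{S_j}=T^X_{Y\otimes S_j}+\id_X\otimes T^Y_{S_j}$, so \eqref{eq:slide} gives
\[
W_{X\otimes Y}=W_X\otimes\id_Y+\id_X\otimes W_Y .
\]
Let $w(X)\in k$ be the scalar by which $W$ acts on a simple object $X$. It has the two required properties.

A function on simple objects that is additive on tensor products and invariant under shifts takes only finitely many values. If its target is torsion-free, it must vanish, as one sees from the summands of $X^{\otimes n}$. Applied to the image of $w$ in $k/\QQ$, this shows that $w$ is rational. Applied to the difference of two weight functions, it shows uniqueness.
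\end{proof}

If all weights are integers, the objects of weight zero form an ordinary MTC $C_0$, and $C\simeq C_0\boxtimes\V$. Conversely $C_0\boxtimes\V$ has integer weights, and $C_0$ is recovered as its weight-zero part. So the linear representations of \cite{BDSV15} embed in our list as those with integer weights.

\begin{example}
Let $C_0$ be an MTC with a faithful $\ZZ/3$-grading, such as the Drinfeld centre of $\mathrm{Vect}_{\ZZ/3}$, which has anomaly $1$. For objects $X,Y$ of $C_0$ of degrees $a,b\in\{0,1,2\}$, define a new product on $C_0\boxtimes\V$ by
\[
X\otimes'Y=(X\otimes Y)\big[\,2\lfloor(a+b)/3\rfloor\,\big].
\]
The exponent is a symmetric 2-cocycle, and even shifts introduce no signs. So the associator, braiding and twist of $C_0$ make this a graded MTC with the same $s$-matrix. An object of degree $a$ has weight $2a/3$. The resulting field theory is therefore not equivalent to any linear one.

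All the matrices of this theory lie in even degrees. Forgetting their grading is faithful on 2-morphisms and returns the theory of $C_0$. By \cite{Lim}, this example therefore descends to geometric bordisms.
\end{example}

\subsection{Higher coherences}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Let $Z$ be a stable representation, with graded MTC $C$. Extend weights additively to the simple objects of $C^{\boxtimes n}$, giving $k[j]\in\V$ weight $j$. The functors $m$ and $u$ and the symmetry preserve weights. So do $m^R$ and $u^R$, since nonzero morphisms of degree zero exist only between simple objects of equal weight. Every surface is isomorphic to a composite of the generators, so every $Z(\Sigma)$ preserves weights.

For parallel surfaces $\Sigma,\Sigma'$ and $j\ne0$, there is then no nonzero transformation $Z(\Sigma)[j]\Rightarrow Z(\Sigma')$. So the space of 2-morphisms from $Z(\Sigma)$ to $Z(\Sigma')$ in $\ST$ is discrete.

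Form the pullback $\mathcal P=\mathcal B\times_{\St}\ST$ of symmetric monoidal $(\infty,2)$-categories. Lifts of $Z$ are symmetric monoidal sections of the projection $\mathcal P\to\mathcal B$. This projection is essentially surjective on objects and on 1-morphisms, because $\ST\to\St$ is. On spaces of 2-morphisms it is a base change of the map
\[
\mathrm{Map}(Z(\Sigma),Z(\Sigma'))\longrightarrow\pi_0\mathrm{Map}(Z(\Sigma),Z(\Sigma')),
\]
which we have just shown to be an equivalence. So $\mathcal P\to\mathcal B$ is an equivalence, and its space of sections is contractible.
\end{proof}

\end{document}
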